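\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\cE}{\mathcal E}
\newcommand{\hh}{{H^{\frac12,0}}}
\newcommand{\hmh}{{H^{-\frac12,0}}}
\newcommand{\Lt}{{L^{\frac32}}}
\newcommand{\omss}{\omega_{\frac34}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Navier-Stokes system with large vertical viscosity]
{A short proof of global well-posedness for the 3-D Navier-Stokes system with large vertical viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

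\begin{abstract}
We give a short proof of a theorem of Liu and Zhang: the 3-D Navier-Stokes system is globally well-posed if its vertical viscosity is large compared with critical norms of the vertical vorticity and the vertical velocity of the data. The second of these norms is an energy of the poloidal part of the velocity, so it can be estimated without the pressure. Apart from the classical local theory, the proof needs only the inequalities of Sobolev and H\"older. The same tools give a stronger form of their result on data with a fast vertical variable.
\end{abstract}
\maketitle

\section{Introduction}

We consider an incompressible fluid with horizontal viscosity $1$ and vertical viscosity $\nu^2$, where $\nu>0$:
\begin{equation*}
(NS_\nu)\qquad\left\{\begin{array}{l}
\pa_t v+v\cdot\nabla v-\Delta_\nu v+\nabla P=0,\qquad (t,x)\in\R^+\times\R^3,\\
\dive v=0,\\
v|_{t=0}=v_0.
\end{array}\right.
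\end{equation*}
Here $v=(v^\h,v^3)$ is the velocity, $P$ is the pressure, and $\Delta_\nu=\pa_1^2+\pa_2^2+\nu^2\pa_3^2$. We write $(NS)$ for the classical case $\nu=1$. Large values of $\nu$ arise when a thin domain is rescaled to unit height, as in Raugel and Sell \cite{RS}.

Global weak solutions of $(NS)$ go back to Leray \cite{Leray}. Global strong solutions exist for data that are small in a critical space. This was proved by Fujita and Kato \cite{FK} in $H^{\frac12}$, by Iftimie \cite{If} in anisotropic Sobolev spaces, and by Koch and Tataru \cite{KT} in $BMO^{-1}$. Liu and Zhang \cite{LZ} showed that for $(NS_\nu)$ the smallness of the data can be replaced by the largeness of $\nu$.

Other results with one large viscosity were later obtained by Paicu and Zhang \cite{PZ}, for data in anisotropic Besov spaces, and by Hao and Liu \cite{HL}, for instance for data in $L^2\cap L^p$ with $3<p<\infty$. Their thresholds involve different norms of the data, and they do not contain the theorem of \cite{LZ}. We know of no proof of that theorem other than the original one, which rests on the one-component regularity criterion of Chemin and Zhang \cite{CZ} and on anisotropic Littlewood-Paley theory. The proof given here uses neither.

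All Sobolev spaces below are homogeneous.

\begin{defi}
For $s,s'\in\R$ and $\xi_\h=(\xi_1,\xi_2)$, we set
$$\|a\|_{H^{s,s'}}=\bigl\||\xi_\h|^s|\xi_3|^{s'}\wh a\bigr\|_{L^2(\R^3)}.$$
\end{defi}

\noindent{\bf Notations:} We write $\nabla_\h=(\pa_1,\pa_2)$, $\nabla_\h^\perp=(-\pa_2,\pa_1)$, $\Delta_\h=\pa_1^2+\pa_2^2$ and $\nabla_\nu=(\nabla_\h,\nu\pa_3)$. The vertical vorticity is $\om=\pa_1v^2-\pa_2v^1$, and $\omss=\om|\om|^{-\frac14}$. We put $L^p_\vv L^q_\h=L^p(\R_{x_3};L^q(\R^2_{x_\h}))$ and
$$\cE_T=C\bigl([0,T[;H^{\frac12}\bigr)\cap L^2_{\rm loc}\bigl([0,T[;H^{\frac32}\bigr).$$
A function is called \emph{regular} if it lies in $H^s$ for every $s\geq\frac12$. The constants implied by $\lesssim$ are universal. As usual, a divergence free field with vorticity in $\Lt$ is understood to be given by the Biot-Savart law. It belongs to $H^{\frac12}$, because $\Lt\hookrightarrow H^{-\frac12}$.

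\smallskip
The main result is Theorem 1.1 of \cite{LZ}, where \eqref{main} is stated with $2M_0$ on the right.

\begin{thm}\label{thmmain}
There is a universal constant $C_1$ with the following property. If $\dive v_0=0$, $\curl v_0\in\Lt$ and
\begin{equation}\label{cond}
\nu\geq C_1\bigl(M_0+M_0^{\frac14}\bigr),\qquad M_0=\|\om_0\|_\Lt^{\frac32}+\|\nabla v_0^3\|_\hmh^2,
\end{equation}
then $(NS_\nu)$ has a unique global solution $v\in\cE_\infty$, and for all $t>0$
\begin{equation}\label{main}
\|\om(t)\|_\Lt^{\frac32}+\|\nabla v^3(t)\|_\hmh^2
+\int_0^t\Bigl(\|\nabla_\nu\omss\|_{L^2}^2+\|\nabla_\nu\nabla v^3\|_\hmh^2\Bigr)\,dt'\leq M_0.
\end{equation}
\end{thm}

The second result of \cite{LZ} concerns $(NS)$ with the data
\begin{equation}\label{fast}
u_{0,\nu}(x)=(\nu v_0^\h,v_0^3)(x_\h,\nu x_3).
\end{equation}
We prove it in the following form. It plays no part in the proof of Theorem \ref{thmmain}.

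\begin{thm}\label{thmfast}
There are universal constants $c_0,C_2>0$ with the following property. Let $\dive v_0=0$, $\curl v_0\in\Lt$ and $\gamma=\|\nabla_\h v_0^3\|_\Lt^{\frac13}\|\pa_3v_0^3\|_\Lt^{\frac23}$. If
\begin{equation}\label{condfast}
\Bigl(\nu^{\frac13}\|\om_0\|_\Lt+\nu^{-\frac12}\|v_0^3\|_\hh\Bigr)\exp(C_2\gamma^2)\leq c_0,
\end{equation}
then $(NS)$ with data \eqref{fast} has a unique global solution in $\cE_\infty$.
\end{thm}

\begin{rmk}
Each of the two sets of hypotheses in \cite[Theorem 1.2]{LZ} implies, with small constants $c_1$ and $c_2$,
$$\nu^{\frac13}\|\om_0\|_\Lt\leq c_1c_2^{\frac12},\qquad
\nu^{-\frac23}\|\nabla_\h v_0^3\|_\Lt\leq c_2,\qquad \gamma^{\frac32}\leq c_1c_2.$$
These bounds give \eqref{condfast}, since by H\"older's inequality and \eqref{dual} below
$$\|v_0^3\|_\hh\leq\|v_0^3\|_{H^{\frac23,-\frac16}}^{\frac56}\|v_0^3\|_{H^{-\frac13,\frac56}}^{\frac16}
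\lesssim\|\nabla_\h v_0^3\|_\Lt^{\frac34}\gamma^{\frac14}.$$
If $\om_0=0$, then \eqref{condfast} holds for all large $\nu$, whatever the size of $v_0$.
\end{rmk}

\noindent{\it Sketch of the paper.} For any vector field $v$, we write
\begin{equation}\label{split}
v=\bar v+w,\qquad \bar v=(\nabla_\h^\perp\Delta_\h^{-1}\om,0).
\end{equation}
This is the classical splitting into toroidal and poloidal parts; it is used, for example, in \cite[Section 3.1]{CGM}. In Fourier variables, $\bar v$ is the orthogonal projection of $v$ onto the direction $(-\xi_2,\xi_1,0)$. If $\dive v=0$, then $w=(-\nabla_\h\Delta_\h^{-1}\pa_3v^3,v^3)$ is divergence free and $|\xi_\h||\wh w|=|\xi||\wh{v^3}|$. Hence
\begin{equation}\label{key}
\|\nabla v^3\|_\hmh=\|w\|_\hh,\qquad \|\nabla_\nu\nabla v^3\|_\hmh=\|\nabla_\nu w\|_\hh.
\end{equation}

Three observations shorten the proof.
\begin{enumerate}
\item By \eqref{key}, a single energy identity for $w$ replaces the separate estimates of $v^3$ and $\pa_3v^3$ in \cite{LZ}. It contains no pressure and only one nonlinear term.
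\item All powers of $\nu$ in the nonlinear estimates come from the dilation $x_3\mapsto\nu x_3$. So horizontal and vertical dissipation need not be tracked separately.
\item The left side of \eqref{main} controls the whole velocity in the Serrin class $L^4_t(L^6)$. So no one-component criterion is needed.
\end{enumerate}
We keep from \cite{CZ,LZ} the $\Lt$ energy estimate of $\om$, the passage from $\Lt$ to anisotropic Sobolev norms, and the use of mixed Lebesgue norms for the stretching term.

The only result on the Navier-Stokes system that we quote is the classical local theory; see \cite{FK} and \cite[Chapter 5]{BCD}.

\begin{thm}\label{thmloc}
Let $v_0\in H^{\frac12}$ be divergence free. Then $(NS_\nu)$ has a unique maximal solution $v\in\cE_{T^*}$. It belongs to $C^1(]0,T^*[;H^s)$ for every $s\geq\frac12$, it satisfies $t^{\frac12}\|v(t)\|_{H^{\frac32}}\to0$ as $t\to0$, and
\begin{equation}\label{serrin}
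T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|v\|_{L^6}^4\,dt=\infty.
\end{equation}
\end{thm}

The usual proof for $\nu=1$, by a fixed point in $L^4_t(H^1)$ and Sobolev energy estimates, only needs the symbol of the dissipation to be comparable to $|\xi|^2$. It therefore applies to each $\nu>0$. Its constants depend on $\nu$, which is harmless because Theorem \ref{thmloc} is qualitative. That proof gives \eqref{serrin} with $H^1$ in place of $L^6$. The version above, and the limit at $t=0$, follow by Gronwall's lemma from the standard inequalities
$$\frac d{dt}\|v\|_{H^{\frac12}}^2+c_\nu\|v\|_{H^{\frac32}}^2\leq C_\nu\|v\|_{L^6}^4\|v\|_{H^{\frac12}}^2,\qquad
\frac d{dt}\|v\|_{H^{\frac32}}^2\leq C_\nu\|v\|_{H^1}^4\|v\|_{H^{\frac32}}^2.$$

Section \ref{secpre} contains the functional inequalities. Theorems \ref{thmmain} and \ref{thmfast} are proved in Sections \ref{secmain} and \ref{secfast}.

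\section{Preliminaries}\label{secpre}

Apply Sobolev's inequality in $x_\h$, then Minkowski's inequality, then Sobolev's inequality in $x_3$. This gives
\begin{equation}\label{sob}
\|a\|_{L^p_\vv L^q_\h}\lesssim\|a\|_{H^{1-\frac2q,\frac12-\frac1p}},\qquad 2\leq p,q<\infty.
\end{equation}
The dual of the case $p=q=3$ is
\begin{equation}\label{dual}
\|a\|_{H^{-\frac13,-\frac16}}\lesssim\|a\|_\Lt.
\end{equation}
For $y\in\R^2$, let $\delta_ya(x)=a(x_\h+y,x_3)-a(x)$. Since $\int_{\R^2}|e^{iy\cdot\xi_\h}-1|^2|y|^{-3}\,dy=c|\xi_\h|$, we have
\begin{equation}\label{diff}
\int_{\R^2}\|\delta_ya\|_{H^{s,s'}}^2\,\frac{dy}{|y|^3}=c\,\|a\|_{H^{s+\frac12,s'}}^2.
\end{equation}
We shall measure both parts of \eqref{split} with the norm
\begin{equation}\label{X}
\|a\|_X=\bigl\||\xi_\h|^{\frac23}|\xi|^{-\frac16}\wh a\bigr\|_{L^2}
\leq\min\bigl(\|a\|_\hh,\|a\|_{H^{\frac23,-\frac16}}\bigr).
\end{equation}

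\begin{lem}\label{lemX}
Every regular vector field $a$ satisfies
\begin{align}
\|a\|_{L^6}^2+\|a\otimes a\|_\hh&\lesssim\|a\|_X\|\nabla a\|_X,\label{X1}\\
\|\nabla_\h a\|_{L^\infty_\vv L^2_\h}+\|\nabla_\h a\|_{L^6_\vv L^{12/5}_\h}&\lesssim\|\nabla a\|_X.\label{X2}
\end{align}
\end{lem}

\begin{proof}
For $\frac23\leq s\leq1$ we have $|\xi_\h|^s|\xi_3|^{1-s}\leq|\xi_\h|^{\frac23}|\xi|^{\frac13}$, so the Cauchy-Schwarz inequality gives
$$\|a\|_{H^{s,1-s}}^2\leq\|a\|_X\|\nabla a\|_X.$$
By \eqref{sob}, $\|a\|_{L^6}\lesssim\|a\|_{H^{\frac23,\frac13}}$ and
$$\|\delta_y(a\otimes a)\|_{L^2}\leq2\|a\|_{L^6}\|\delta_ya\|_{L^3}
\lesssim\|a\|_{H^{\frac23,\frac13}}\|\delta_ya\|_{H^{\frac13,\frac16}}.$$
Then \eqref{diff} yields $\|a\otimes a\|_\hh\lesssim\|a\|_{H^{\frac23,\frac13}}\|a\|_{H^{\frac56,\frac16}}$, and \eqref{X1} follows.

Next, \eqref{sob} gives $\|\nabla_\h a\|_{L^6_\vv L^{12/5}_\h}\lesssim\|a\|_{H^{\frac76,\frac13}}\leq\|\nabla a\|_X$. Finally $\int_\R|\xi|^{-\frac53}d\xi_3=C|\xi_\h|^{-\frac23}$, so by the Cauchy-Schwarz inequality in $\xi_3$,
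\[
\|\nabla_\h a\|_{L^\infty_\vv L^2_\h}^2\lesssim\int_{\R^2}|\xi_\h|^2\Bigl(\int_\R|\wh a|\,d\xi_3\Bigr)^2d\xi_\h
\lesssim\int_{\R^3}|\xi_\h|^{\frac43}|\xi|^{\frac53}|\wh a|^2\,d\xi=\|\nabla a\|_X^2.\qedhere
\]
\end{proof}

For a vector field $v$, not necessarily divergence free, we define $w$ by \eqref{split} and set
\begin{equation}\label{MN}
M=\|\om\|_\Lt^{\frac32}+\|w\|_\hh^2,\qquad N=\|\nabla_\nu\omss\|_{L^2}^2+\|\nabla_\nu w\|_\hh^2.
\end{equation}
The next proposition contains all the nonlinear estimates needed for Theorem \ref{thmmain}.

\begin{prop}\label{propMN}
If $v$ is regular, $M\leq\nu$ and $N<\infty$, then
\begin{equation}\label{three}
\|v\|_{L^6}^4\lesssim\nu^{-\frac43}MN,\qquad
\|v\otimes v\|_\hh^2\lesssim\nu^{-1}MN,\qquad
\bigl\||\pa_3v||\nabla_\h v|\bigr\|_\Lt\lesssim\nu^{-\frac43}N.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\nu=1$, so that $M\leq1$. Then $\|\om\|_\Lt\leq M^{\frac23}\leq M^{\frac12}$. From $\nabla\om=\frac43|\om|^{\frac14}\nabla\omss$ and H\"older's inequality we get $\|\nabla\om\|_\Lt\lesssim M^{\frac16}N^{\frac12}\leq N^{\frac12}$. Since $|\wh{\bar v}|=|\xi_\h|^{-1}|\wh\om|$, it follows from \eqref{X} and \eqref{dual} that
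$$\|v\|_X\lesssim\|\om\|_\Lt+\|w\|_\hh\lesssim M^{\frac12},\qquad
\|\nabla v\|_X\lesssim\|\nabla\om\|_\Lt+\|\nabla w\|_\hh\lesssim N^{\frac12}.$$
So \eqref{X1} gives the first two bounds.

On each horizontal plane, $\nabla_\h^\perp\Delta_\h^{-1}$ maps $\Lt(\R^2)\hookrightarrow H^{-\frac13}(\R^2)$ into $H^{\frac23}(\R^2)\hookrightarrow L^6(\R^2)$. Hence, by H\"older's inequality, \eqref{sob} and \eqref{X2},
\begin{align*}
\bigl\||\pa_3v||\nabla_\h v|\bigr\|_\Lt
&\leq\|\pa_3\bar v\|_{L^{3/2}_\vv L^6_\h}\|\nabla_\h v\|_{L^\infty_\vv L^2_\h}
+\|\pa_3w\|_{L^2_\vv L^4_\h}\|\nabla_\h v\|_{L^6_\vv L^{12/5}_\h}\\
&\lesssim\bigl(\|\pa_3\om\|_\Lt+\|\pa_3w\|_\hh\bigr)\|\nabla v\|_X\lesssim N.
\end{align*}

For general $\nu$, we apply the case $\nu=1$ to $V(x)=v(x_\h,\nu x_3)$. The splitting \eqref{split} acts only in $x_\h$, so it commutes with this dilation. The quantities \eqref{MN} for $V$, formed with $\nabla$ in place of $\nabla_\nu$, are thus $M/\nu\leq1$ and $N/\nu$. Passing from $v$ to $V$ multiplies the three left sides in \eqref{three} by $\nu^{-\frac23}$, $\nu^{-1}$ and $\nu^{\frac13}$ respectively. This gives the stated powers of $\nu$.
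\end{proof}

\section{The proof of Theorem \ref{thmmain}}\label{secmain}

Let $v\in\cE_{T^*}$ be the solution given by Theorem \ref{thmloc}, and define $M(t)$ and $N(t)$ by \eqref{MN}. By \eqref{key}, we have $M(0)=M_0$, and \eqref{main} reads $M(t)+\int_0^tN\,dt'\leq M_0$.

\subsection{{\it A priori} estimates}

\begin{prop}\label{propenergy}
The function $M$ is continuous on $[0,T^*[$, and $N\in L^1_{\rm loc}([0,T^*[)$. For $t<T^*$,
\begin{equation}\label{energy}
M(t)+\frac43\int_0^tN\,dt'\leq M_0
+C\int_0^t\Bigl(\|v\otimes v\|_\hh\|\nabla w\|_\hh+M^{\frac13}\bigl\||\pa_3v||\nabla_\h v|\bigr\|_\Lt\Bigr)dt',
\end{equation}
where $C$ is universal.
\end{prop}

\begin{proof}
$\bullet$ \underline{The estimate of $w$.} Since $v\mapsto w$ is a bounded Fourier multiplier, $w\in\cE_{T^*}$. Take the $\hh$ inner product of $(NS_\nu)$ with $w$. The vector $\wh w(\xi)$ is orthogonal to both $\xi$ and $(-\xi_2,\xi_1,0)$, so $\nabla P$ and $(\pa_t-\Delta_\nu)\bar v$ contribute nothing. What remains is
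\begin{equation}\label{enw}
\frac d{dt}\|w\|_\hh^2+2\|\nabla_\nu w\|_\hh^2=2\,(v\otimes v\,|\,\nabla w)_\hh.
\end{equation}

\noindent$\bullet$ \underline{The estimate of $\om$.} The third component of the vorticity equation is
\begin{equation}\label{eqom}
\pa_t\om+v\cdot\nabla\om-\Delta_\nu\om=F,\qquad F=\pa_3v\cdot(\pa_2v^3,-\pa_1v^3,\om).
\end{equation}
Testing it with $\frac32\om|\om|^{-\frac12}$ gives
\begin{equation}\label{enom}
\|\om(t)\|_\Lt^{\frac32}+\frac43\int_0^t\|\nabla_\nu\omss\|_{L^2}^2\,dt'
\leq\|\om_0\|_\Lt^{\frac32}+\frac32\int_0^t\|F\|_\Lt\|\om\|_\Lt^{\frac12}\,dt'.
\end{equation}
As $|F|\lesssim|\pa_3v||\nabla_\h v|$, adding \eqref{enom} to the time integral of \eqref{enw} yields \eqref{energy}.

It remains to justify \eqref{enom}, and to check that $\om$ is continuous in $\Lt$ and that the right side of \eqref{enom} is finite. By Duhamel's formula,
$$\om(t)=e^{t\Delta_\nu}\om_0-\int_0^t\nabla_\h^\perp\cdot e^{(t-s)\Delta_\nu}(v\cdot\nabla v^\h)(s)\,ds.$$
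We have $\|v\cdot\nabla v\|_\Lt\leq\|v\|_{L^3}\|\nabla v\|_{L^3}\lesssim\|v\|_{H^{\frac12}}\|v\|_{H^{\frac32}}$. So, by Theorem \ref{thmloc}, $s^{\frac12}(v\cdot\nabla v)(s)$ is continuous in $\Lt$ and tends to $0$ as $s\to0$. The operator $\nabla_\h e^{t\Delta_\nu}$ has norm $O(t^{-\frac12})$ on $\Lt$, and hence $\om\in C([0,T^*[;\Lt)$. Also $\|F\|_\Lt\lesssim\|v\|_{H^{\frac32}}^2$ is integrable on $[0,t]$, so the right side of \eqref{enom} is finite.

For $\eps>0$, put
$$\beta_\eps(r)=(r^2+\eps^2)^{\frac34}-\eps^{\frac32},\qquad g_\eps(r)=\frac34\int_0^r(\rho^2+\eps^2)^{-\frac18}\,d\rho.$$
Then $0\leq\beta_\eps\leq|r|^{\frac32}$, $|\beta_\eps'|\leq\frac32|r|^{\frac12}$ and $\frac43(g_\eps')^2\leq\beta_\eps''\leq\frac32\eps^{-\frac12}$. Since $v$ is regular for positive times, we may test \eqref{eqom} with $\beta_\eps'(\om)$ on $[\tau,t]$ for $\tau>0$. The transport term vanishes, and letting $\tau\to0$ we find that
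$$\int_{\R^3}\beta_\eps(\om(t))\,dx+\frac43\int_0^t\|\nabla_\nu g_\eps(\om)\|_{L^2}^2\,dt'$$
is at most the right side of \eqref{enom}. As $\eps\to0$, dominated convergence gives $\beta_\eps(\om(t))\to|\om(t)|^{\frac32}$ in $L^1$ and $g_\eps(\om)\to\omss$ in $L^2([0,t]\times\R^3)$. Weak lower semicontinuity then gives \eqref{enom}.
\end{proof}

\subsection{The proof of Theorem \ref{thmmain}}
Let $\mu=\min(\nu,\nu^4)$. Note that $\|\nabla w\|_\hh\leq\max(1,\nu^{-1})N^{\frac12}$. At almost every time at which $M\leq\mu$, Proposition \ref{propMN} bounds the integrand on the right of \eqref{energy} by a constant times
$$\max(1,\nu^{-1})\Bigl(\frac M\nu\Bigr)^{\frac12}N+\Bigl(\frac M{\nu^4}\Bigr)^{\frac13}N\leq2\Bigl(\frac M\mu\Bigr)^{\frac13}N.$$
So there is a universal $\eta\in\,]0,1]$ such that, if $M\leq\eta\mu$ on $[0,t]$, the last term of \eqref{energy} is at most $\frac13\int_0^tN\,dt'$. In that case
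\begin{equation}\label{closed}
M(t)+\int_0^tN\,dt'\leq M_0.
\end{equation}

Take $C_1=2/\eta$. Then \eqref{cond} gives $M_0\leq\min(\nu/C_1,\nu^4/C_1^4)\leq\eta\mu/2$. The continuous function $M$ cannot reach the value $\eta\mu$, because \eqref{closed} would fail at the first such time. Hence \eqref{closed} holds for all $t<T^*$. By the first bound in \eqref{three},
$$\int_0^{T^*}\|v\|_{L^6}^4\,dt\lesssim\nu^{-\frac43}M_0^2<\infty.$$
Therefore $T^*=\infty$ by \eqref{serrin}, and \eqref{closed} is the estimate \eqref{main}. Uniqueness is part of Theorem \ref{thmloc}. \qed

\section{Global solution of $(NS)$ with a fast variable}\label{secfast}

We turn to Theorem \ref{thmfast}. The left side of \eqref{condfast} does not change when $(v_0,\nu)$ is replaced by $(u_{0,\nu},1)$, so we may assume that $\nu=1$. Let $v\in\cE_{T^*}$ be the maximal solution of $(NS)$ with data $v_0$, and put
$$U=e^{t\Delta}(v_0^\h,0),\qquad z=v-U,\qquad \|b\|_Z=\|b\|_{L^\infty}+\|\nabla_\h b\|_{L^\infty_\vv L^2_\h}.$$
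Perturbing a heat flow with small self-interaction is a familiar scheme, see \cite{CG,PZ}, and the norm $Z$ serves the same purpose in \cite{CGM}.

\subsection{{\it A priori} estimates}

\begin{lem}\label{lemU}
We have $\|ab\|_\hh\lesssim\|a\|_\hh\|b\|_Z$, and
\begin{equation}\label{estU}
\int_0^\infty\|\nabla_\h U\|_\hh^2\,dt\lesssim\|\om_0\|_\Lt^2+\|v_0^3\|_\hh^2,\qquad
\int_0^\infty\|U\|_Z^2\,dt\lesssim\|\om_0\|_\Lt^2+\gamma^2.
\end{equation}
\end{lem}

\begin{proof}
On each horizontal plane,
$$\|\delta_y(ab)\|_{L^2_\h}\leq\|b\|_{L^\infty_\h}\|\delta_ya\|_{L^2_\h}+\|a\|_{L^4_\h}\|\delta_yb\|_{L^4_\h}.$$
We use $H^{\frac12}(\R^2)\hookrightarrow L^4(\R^2)$ and the planar form of \eqref{diff}, and then take the $L^2$ norm in $x_3$. This gives the product estimate.

Since $|\xi_\h|^2|\wh{v_0^\h}|^2=|\wh{\om_0}|^2+\xi_3^2|\wh{v_0^3}|^2$, the first integral in \eqref{estU} equals
$$\frac12\int_{\R^3}\frac{|\xi_\h|}{|\xi|^2}\bigl(|\wh{\om_0}|^2+\xi_3^2|\wh{v_0^3}|^2\bigr)\,d\xi
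\leq\|\om_0\|_{H^{-\frac13,-\frac16}}^2+\|v_0^3\|_\hh^2,$$
and \eqref{dual} applies.

For the second integral, write $[f]_s=\||\xi_\h|^sf\|_{L^2(d\xi_\h)}$. Then
$$\|f\|_{L^1(d\xi_\h)}+[f]_1\lesssim[f]_{2/3}^{2/3}\,[f]_{5/3}^{1/3}.$$
For $[f]_1$ this is H\"older's inequality. For the $L^1$ norm, split the integral at $|\xi_\h|=[f]_{5/3}/[f]_{2/3}$ and use the Cauchy-Schwarz inequality. We apply this, for fixed $\xi_3$, to the two terms on the right of
$$|\wh U|\leq e^{-t|\xi|^2}|\xi_\h|^{-1}\bigl(|\wh{\om_0}|+|\xi_3||\wh{v_0^3}|\bigr),$$
using $|\xi_\h|e^{-t|\xi_\h|^2}\leq t^{-\frac12}$ in the first. Integration in $\xi_3$ gives
$$\|U(t)\|_Z\lesssim\int_\R e^{-t\xi_3^2}\Bigl(t^{-\frac16}|\xi_3|^{\frac16}f_1(\xi_3)+|\xi_3|^{\frac12}f_2(\xi_3)\Bigr)\,d\xi_3,$$
where
$$f_1=|\xi_3|^{-\frac16}[\wh{\om_0}]_{-1/3},\qquad
f_2=\bigl(|\xi_3|^{\frac56}[\wh{v_0^3}]_{-1/3}\bigr)^{\frac23}\bigl(|\xi_3|^{-\frac16}[\wh{v_0^3}]_{2/3}\bigr)^{\frac13}.$$
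By \eqref{dual} and H\"older's inequality, $\|f_1\|_{L^2}\lesssim\|\om_0\|_\Lt$ and $\|f_2\|_{L^2}\lesssim\gamma$. Both contributions have the form
$$I(t)=t^{-\frac12}\int_\R k(t\xi_3^2)|\xi_3|^{-\frac12}f(\xi_3)\,d\xi_3,\qquad k(s)=s^\theta e^{-s},$$
with $\theta=\frac13$ or $\theta=\frac12$. As $\int_0^\infty k(s)\,ds/s<\infty$, the Cauchy-Schwarz inequality gives $I(t)^2\lesssim t^{-1}\int_\R k(t\xi_3^2)f^2\,d\xi_3$. Integrating in $t$, we obtain $\int_0^\infty I^2\,dt\lesssim\|f\|_{L^2}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmfast}}
In this subsection $\|\cdot\|$ is the norm of $\hh$, and $\mathbb P$ is the Leray projector. The field $z\in\cE_{T^*}$ satisfies $z(0)=(0,0,v_0^3)$. Because $U^3=0$, its equation is
$$\pa_tz-\Delta z=-\mathbb P\dive(z\otimes z+z\otimes U+U\otimes z)-\mathbb P\bigl(\pa_1(U^1U)+\pa_2(U^2U)\bigr).$$
The projector $\mathbb P$ is bounded on $\hh$ and commutes with derivatives. So \eqref{X}, \eqref{X1} and the product estimate of Lemma \ref{lemU} give
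$$\frac12\frac d{dt}\|z\|^2+\|\nabla z\|^2\lesssim\|z\|\|\nabla z\|^2+\|U\|_Z\|z\|\bigl(\|\nabla z\|+\|\nabla_\h U\|\bigr).$$
Hence there is a universal $\kappa>0$ such that, as long as $\|z\|\leq\kappa$,
$$\frac d{dt}\|z\|^2+\|\nabla z\|^2\leq C\|U\|_Z^2\|z\|^2+\|\nabla_\h U\|^2.$$
Gronwall's lemma and \eqref{estU} then yield
$$\|z(t)\|^2+\int_0^t\|\nabla z\|^2\,dt'
\leq C\bigl(\|\om_0\|_\Lt^2+\|v_0^3\|^2\bigr)\exp\bigl(C\|\om_0\|_\Lt^2+C\gamma^2\bigr).$$
If $C_2$ is large and $c_0$ is small, \eqref{condfast} gives $\|z(0)\|\leq\kappa/2$ and makes the right side at most $\kappa^2/4$. By continuity, the estimate holds on all of $[0,T^*[$. By \eqref{X} and \eqref{X1}, it implies $z\in L^4(]0,T^*[;L^6)$. Since $v_0\in H^{\frac12}$, we also have $U\in L^4(\R^+;H^1)\hookrightarrow L^4(\R^+;L^6)$. Thus $v\in L^4(]0,T^*[;L^6)$, and $T^*=\infty$ by \eqref{serrin}. \qed

\end{document}
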